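\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\DeclareMathOperator\supp{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}

\title{\bf A short proof of non-triviality of the Poisson boundary for groups of piecewise projective homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stankov proved that on a subgroup of Monod's group $H(\Z)$ which is not locally solvable, every non-degenerate measure with finite expected number of break points has non-trivial Poisson boundary. We give a short, self-contained proof. One $l^2$ inequality shows that a suitable point has a positive probability of never being a break point of the random walk, and this yields an explicit non-trivial boundary event. The proof applies to subgroups of $H(\R)$, and only requires the support of the measure to generate the subgroup as a group.
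\end{abstract}

\section{Introduction}

A countable group is amenable exactly when it carries a non-degenerate measure with trivial Poisson boundary (see Kaimanovich--Vershik~\cite{KV}, Rosenblatt~\cite{Ros}). Here a measure is \textit{non-degenerate} if its support generates the group as a semigroup. Such a measure may need to have heavy tails, so one can ask of any group, amenable or not, whether a moment condition forces the boundary to be non-trivial.

Monod~\cite{Monod} associates to each subring $A$ of $\R$ a group $H(A)$. It consists of the homeomorphisms of the projective line that fix infinity and are piecewise in $PSL_2(A)$, with finitely many pieces whose ends are fixed points of hyperbolic elements of $PSL_2(A)$. These groups have no non-abelian free subgroups. Kim, Koberda and Lodha~\cite{KKL} show that Thompson's group $F$ embeds in the smallest of them, $H(\Z)$.

In this paper, measures are probability measures with countable support. A measure $\mu$ generating a group $H$ defines a random walk $w_n=h_n\cdots h_1$, with $w_0=e$ and independent increments $h_i$ of law $\mu$. We write $P$ for the law of the trajectory $(w_n)_{n\in\N}$.

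\begin{defi}\label{poisson}
Call two trajectories equivalent if they become equal after a finite initial segment is deleted from each. The \textit{Poisson boundary} of $(H,\mu)$ is the quotient of $(H^\N,P)$ defined by the measurable unions of equivalence classes. It is \textit{trivial} if every such union has probability $0$ or $1$.
\end{defi}

Kaimanovich~\cite{Kai} proves that finitely supported non-degenerate measures on $F$ have non-trivial boundary (see also Mishchenko~\cite{Mis}). Stankov~\cite[Theorem~1.2]{Sta} obtains the same conclusion for each subgroup of $H(\Z)$ that is not locally solvable and each non-degenerate measure on it with \textit{finite first break moment}. This means that $\E[Br]=\sum_h\mu(h)Br(h)$ is finite, where $Br(h)$ is the number of break points of $h$. Gilabert Vio, Kravaris and Silva~\cite{GKS} use the same method for piecewise affine groups of the circle. The non-amenability of $F$, recently proven by OpenAI~\cite{OAI} (see also Kim--Lodha~\cite{KL}), settles the case of subgroups that contain $F$. However, Stankov's theorem also covers amenable groups (see Section~\ref{last}), and his proof is the only one we know of the full statement.

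We prove the following. Stankov's theorem is the case where $H\leq H(\Z)$ and $\mu$ is non-degenerate.

\begin{thm}\label{main}
Let $H$ be a subgroup of $H(\R)$ that is not locally solvable. Let $\mu$ be a measure with finite first break moment whose support generates $H$ as a group. Then the Poisson boundary of $(H,\mu)$ is non-trivial.
\end{thm}

The function $Br$ is subadditive by (\ref{chain}) below, so on a finitely generated group it is at most a constant times the word length. Also, piecewise linear maps are piecewise projective. Thus:

\begin{cor}
On a finitely generated non-solvable subgroup of $H(\R)$, every measure with generating support and finite first moment has non-trivial Poisson boundary. This applies to $F$, and to every finitely generated non-solvable group of increasing piecewise linear homeomorphisms of $[0,1]$.
\end{cor}

The proof in~\cite{Sta} encodes slope changes as configurations, after showing that stabilisers in $PSL_2(\Z)$ are cyclic. It finds trees in a Schreier graph, derives transience from the comparison lemma of Baldi--Lohou\'e--Peyri\`ere and Varopoulos~\cite{BLP,Var}, and deduces that the configurations stabilise. The groups to which this does not apply are shown to be solvable by an induction with wreath products, carried out in a larger group.

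We keep from~\cite{Sta} the division into two cases, according to how supports overlap, and the use of a point where the support of an element begins. The idea of reading the boundary from break points or germs goes back to Kaimanovich~\cite{Kai} and, for other groups, Erschler~\cite{Ers}. The main change is that we directly estimate the probability that a point is ever a break point of the walk. This takes the place of the configurations, the Schreier graphs, the comparison lemma, transience and stabilisation. We replace the induction by a pigeonhole argument adapted from Bleak, Brough and Hermiller~\cite{BBH}. The proof of Theorem~\ref{main} does not rely on any of the cited results.

Section~\ref{prelim} fixes notation and defines the overlap that we need, called a crossing. In Section~\ref{orbits} we use a crossing to find a subset of an orbit that contains two disjoint translates of itself. Section~\ref{estimate} contains the main estimate (Lemma~\ref{energy}) and deduces non-triviality of the boundary for groups with a crossing. In Section~\ref{algsec} we show that the remaining groups are locally solvable. Section~\ref{last} explains why the moment condition is needed.

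\section{Preliminaries}\label{prelim}

\subsection{Break points and supports}

We view $H(\R)$ as the group of increasing homeomorphisms of $\R$ that are piecewise in $PSL_2(\R)$, with finitely many pieces. An element $g$ is \textit{projective at} $x\in\R$ if it agrees with a single element of $PSL_2(\R)$ on a neighbourhood of $x$. Otherwise $x$ is a \textit{break point} of $g$. The break points form a finite set $B(g)$, and $Br(g)=|B(g)|$. If $h$ is projective at $x$ and $g$ is projective at $h(x)$, then $gh$ is projective at $x$. That is,
\begin{equation}\label{chain}
B(gh)\subset B(h)\cup h^{-1}(B(g)).
\end{equation}

A non-trivial element of $PSL_2(\R)$ has at most two fixed points. Therefore the \textit{support} $\supp(f)=\{x:f(x)\neq x\}$ of an element $f\in H(\R)$ is a finite union of open intervals.

\begin{defi}
If $f$ has bounded support, the connected components of the closure of $\supp(f)$ are called the \textit{blocks} of $f$.
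\end{defi}

A block is a compact interval $[s,t]$ in which $f$ has finitely many fixed points. The map $f$ is the identity on a left neighbourhood of $s$ but on no right neighbourhood, so
\begin{equation}\label{end}
f(s)=s\qquad\text{and}\qquad s\in B(f).
\end{equation}
For every $h\in H(\R)$, the interval $[h(s),h(t)]$ is a block of $hfh^{-1}$.

\begin{defi}
A \textit{crossing} in a subgroup $H$ of $H(\R)$ consists of elements $f,g\in H$ and a block $[s,t]$ of $f$ such that $g$ moves $s$ and fixes some point of $[s,t]$. We say that the crossing is \textit{based at} $s$.
\end{defi}

\subsection{Random walks}

The only property of the walk that we use is its decomposition at the first step. For $n\geq1$,
\begin{equation}\label{step}
w_n=w'_{n-1}h_1,
\end{equation}
where $w'_0=e$ and $w'_k=h_{k+1}\cdots h_2$. The trajectory $(w'_k)_{k\in\N}$ has law $P$ and is independent of $h_1$.

\section{Orbits of groups with a crossing}\label{orbits}

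The following is the classical ping-pong argument for crossed homeomorphisms (see Navas~\cite[Chapter~2]{Nav}).

\begin{lemma}\label{double}
Assume that $H\leq H(\R)$ has a crossing based at $s$. Then there are an infinite subset $Y$ of the orbit $Hs$ and elements $a,b\in H$ such that $a(Y)$ and $b(Y)$ are disjoint subsets of $Y$.
\end{lemma}

\begin{proof}
Let $f$, $g$ and $[s,t]$ form the crossing. Let $q>s$ be the smallest fixed point of $g$ in $[s,t]$, and $r$ the largest fixed point of $f$ in $[s,q)$. After replacing $f$ or $g$ by its inverse if needed, we have $g(x)>x$ on $[s,q)$ and $f(x)<x$ on $(r,q)$.

Put $I=(r,g(r)]$. The intervals $I$ and $g(I)$ are disjoint, and their union is $(r,g^2(r)]\subset(r,q)$. The iterates of $g^2(r)$ under $f$ decrease to $r$, so some power $f^n$ maps this union into $I$. Hence $a=f^n$ and $b=f^ng$ map $Y=Hs\cap I$ to disjoint subsets of $Y$.

The sequence $g^k(s)$ starts at $s\leq r$ and increases to $q$. Its first term greater than $r$ lies in $I$, so $Y$ is not empty. As $|Y|\geq2|Y|$, it is infinite.
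\end{proof}

\section{An estimate from the expected number of break points}\label{estimate}

In this section, $\mu$ is a measure with $M=\E[Br]<\infty$ whose support generates a subgroup $H$ of $H(\R)$. For $x\in\R$ we define
$$u(x)=P\big(x\in B(w_k)\text{ for some }k\big).$$
We control $u$ through the Dirichlet form of the induced walk. This form does not distinguish an element from its inverse, a fact that also underlies the comparison lemma of~\cite{BLP,Var}.

\begin{lemma}\label{energy}
Let $Y$ be a subset of an orbit $X$ of $H$. Assume that $a(Y)$ and $b(Y)$ are disjoint subsets of $Y$ for some $a,b\in H$. Then $\sum_{x\in Y}u(x)^2<\infty$.
\end{lemma}

\begin{proof}
For $x\in X$ let $u_n(x)=P\big(x\in B(w_k)\text{ for some }k\leq n\big)$. By (\ref{chain}),
$$\sum_{x\in X}u_n(x)\leq\sum_{k=1}^n\E[Br(w_k)]\leq n^2M.$$
Since $0\leq u_n\leq1$, it follows that $u_n\in l^2(X)$.

If $x\in B(w_k)$, then by (\ref{chain}) and (\ref{step}) either $x\in B(h_1)$ or $h_1(x)\in B(w'_{k-1})$. Therefore
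$$u_n(x)\leq\sum_h\mu(h)\big(\chi_{B(h)}(x)+u_n(h(x))\big).$$
We multiply by $u_n(x)\in[0,1]$ and sum over $X$ to obtain
$$\|u_n\|^2\leq M+\sum_h\mu(h)\langle u_n,u_n\circ h\rangle.$$
Put $D_n(h)=\|u_n-u_n\circ h\|$. Composition with $h$ is an isometry of $l^2(X)$, so $D_n(h)^2=2\|u_n\|^2-2\langle u_n,u_n\circ h\rangle$, and the last inequality becomes
\begin{equation}\label{dirichlet}
\sum_h\mu(h)D_n(h)^2\leq2M.
\end{equation}
For the same reason $D_n(h^{-1})=D_n(h)$ and $D_n(gh)\leq D_n(g)+D_n(h)$. Thus the elements $h$ with $\sup_nD_n(h)<\infty$ form a subgroup. By (\ref{dirichlet}) it contains the support of $\mu$, so it is $H$. Choose $C$ such that $D_n(a)\leq C$ and $D_n(b)\leq C$ for all $n$.

Denote by $\|\cdot\|_Y$ the $l^2$ norm of the restriction to $Y$. The assumption on $a$ and $b$ gives
$$\|u_n\circ a\|_Y^2+\|u_n\circ b\|_Y^2\leq\|u_n\|_Y^2.$$
So for each $n$ there is $c\in\{a,b\}$ with $\|u_n\circ c\|_Y\leq\|u_n\|_Y/\sqrt2$, and then
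$$\|u_n\|_Y\leq D_n(c)+\|u_n\circ c\|_Y\leq C+\|u_n\|_Y/\sqrt2.$$
Hence $\|u_n\|_Y\leq4C$. As $u_n$ increases to $u$, we get $\|u\|_Y\leq4C$.
\end{proof}

\begin{lemma}\label{nontriv}
If $H$ has a crossing, then the Poisson boundary of $(H,\mu)$ is non-trivial.
\end{lemma}

\begin{proof}
Let the crossing be based at $s$. By Lemmas~\ref{double} and~\ref{energy}, $u$ is square summable on an infinite subset of $Hs$, so there is $x\in Hs$ with $u(x)<1$. Like every point of $Hs$, it is the left end of a block of some $f\in H$. By (\ref{end}), $f(x)=x$ and $x\in B(f)$.

For $g\in H$ consider the event
$$E_g=\{w_ng\text{ is projective at }x\text{ for all large enough }n\}$$
and put $\Phi(g)=P(E_g)$. Each $E_g$ is a measurable union of equivalence classes as in Definition~\ref{poisson}. We have $\Phi(e)\geq1-u(x)>0$, and (\ref{step}) gives
\begin{equation}\label{harm}
\Phi(g)=\sum_h\mu(h)\Phi(hg).
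\end{equation}
The events $E_e$ and $E_f$ are disjoint. Indeed, if $w$ and $wf$ were both projective at $x$, then $w^{-1}$ would be projective at $w(x)=wf(x)$, and $f=w^{-1}(wf)$ would be projective at $x$.

Suppose that the boundary is trivial. Then $\Phi$ takes only the values $0$ and $1$, so (\ref{harm}) forces $\Phi(hg)=\Phi(g)$ for all $g\in H$ and all $h$ in the support of $\mu$. Thus $\Phi$ is constant on $H$, and $\Phi(f)=\Phi(e)=1$. This is impossible for two disjoint events.
\end{proof}

\section{Existence of crossings and proof of the main result}\label{algsec}

We write $K''$ for the second derived subgroup of a group $K$. We start with a standard observation on germs (compare Brin--Squier~\cite{BS}, Monod~\cite{Monod}).

\begin{lemma}\label{germ}
Let $K\leq H(\R)$ and $f\in K''$. Then $f$ has bounded support, and $f$ is the identity near every point that is fixed by all of $K$.
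\end{lemma}

\begin{proof}
Assume that $K$ fixes $s$. Sending each element to its piece immediately to the right of $s$ defines a homomorphism from $K$ to the stabiliser of $s$ in $PSL_2(\R)$. This stabiliser is conjugate to the group of increasing affine maps, which is metabelian. So the homomorphism is trivial on $K''$. The same argument applies to the left of $s$, and at $+\infty$ and $-\infty$.
\end{proof}

The next lemma corresponds to~\cite[Section~8]{Sta}. We follow the count of orbits of break points along nested intervals that Bleak, Brough and Hermiller~\cite[Section~3]{BBH} use for piecewise linear groups. They obtain the intervals from Bleak's classification of solvable subgroups~\cite{Ble}. Here they come directly from Lemma~\ref{germ}.

\begin{lemma}\label{alg}
Every subgroup $H$ of $H(\R)$ that is not locally solvable has a crossing.
\end{lemma}

\begin{proof}
Passing to a subgroup, we can assume that $H$ is finitely generated and not solvable. Fix a finite symmetric generating set. By (\ref{chain}), each break point of an element of $H$ is in the orbit of a break point of a generator. So all these points lie in a finite number $m$ of orbits.

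Suppose that $H$ has no crossing. This means:
\begin{itemize}
\item[$(*)$] if $A$ is a block of an element of $H$ and $g\in H$ moves the left end of $A$, then $A\subset\supp(g)$.
\end{itemize}

Put $H_0=H''$ and $H_k=H_{k-1}''$ for $k\geq1$. These groups are non-trivial, and their elements have bounded support by Lemma~\ref{germ}. For $k=m,m-1,\dots,0$ we choose an element $f_k\in H_k$ and a block $A_k$ of $f_k$, with left end $s_k$. Start with any non-trivial $f_m\in H_m$ and any of its blocks. Assume that $f_k$ and $A_k$ are chosen, with $k\geq1$. As $f_k$ is not the identity near $s_k$, by Lemma~\ref{germ} some $f_{k-1}\in H_{k-1}$ moves $s_k$. By $(*)$, and since $A_k$ is connected, $f_{k-1}$ has a block $A_{k-1}$ with
\begin{equation}\label{nest}
A_k\subset A_{k-1}\cap\supp(f_{k-1}).
\end{equation}

The points $s_0,\dots,s_m$ are break points by (\ref{end}), so $h(s_i)=s_j$ for some $i<j$ and $h\in H$. By (\ref{nest}), $s_j$ lies in $A_i$ and is moved by $f_i$. In particular, $s_j\neq s_i$. Now $h(A_i)$ is a block of $hf_ih^{-1}$ with left end $s_j$, so $(*)$ gives $h(A_i)\subset\supp(f_i)$. Since $h(A_i)$ is connected and meets $A_i$, it is contained in $A_i$. Thus $h$ maps the compact interval $A_i$ into itself, and has a fixed point there. But $h$ moves $s_i$, which contradicts $(*)$.
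\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $H$ has a crossing by Lemma~\ref{alg}, so Lemma~\ref{nontriv} applies.
\end{proof}

\section{A remark on amenable subgroups}\label{last}

Brin~\cite[Section~5]{Brin} constructs a two-generated subgroup of $F$ that is elementary amenable and not solvable (it is the group $B$ of~\cite{BBH}). By~\cite{KKL} it embeds in $H(\Z)$, so Theorem~\ref{main} applies to it. Being amenable, it also carries a non-degenerate measure with trivial boundary~\cite{KV,Ros}. The moment condition therefore cannot be removed, even for subgroups of $H(\Z)$. The same example shows that the theorem cannot be proven by finding a copy of $F$, or any other non-amenable group, inside $H$.

\end{document}
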